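\documentclass[letterpaper]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}

\begin{document}

\title{Totally Proper Quivers and Symmetric Twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quiver is totally proper if a cyclic ordering of its vertices can be carried along every sequence of mutations. It has a symmetric twin if the same is true of a quasi-Cartan companion. We characterize both properties by forbidden subquivers. Apart from the quivers of the punctured annulus and of the pair of pants, all minimal obstructions have four vertices. We classify the totally proper quivers of finite mutation type, and we prove that the two properties are equivalent for connected quivers of infinite mutation type.
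\end{abstract}

\maketitle

\section{Introduction}

Few invariants of quiver mutation are known in general. Strong invariants become available when some additional structure on a quiver survives all mutations. Two such structures have been studied. Fomin and Neville \cite{FN} use a cyclic ordering of the vertices, and call a quiver \emph{totally proper} if an ordering survives. Such quivers have an invariant unimodular bilinear form and an Alexander polynomial. Felikson, Lawson, Shapiro and Tumarkin \cite{FLST} use a quasi-Cartan companion, and call it a \emph{symmetric twin} if it survives. Both papers leave open the problem of describing the quivers that carry the structure. Mutation-acyclic quivers are known to be totally proper \cite{N,NT} and to have twins \cite{S3,ST}. Quivers of unpunctured surfaces have twins \cite{FLST}. In the other direction, a totally proper quiver cannot contain a four-vertex configuration called a vortex \cite[Corollary~13.3]{FN}. In this paper we find all the obstructions to both properties, and we determine exactly how the two properties differ.

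We first fix our conventions. A quiver is a directed graph without loops or $2$-cycles whose edges have positive integer weights. Subquivers are induced, and cycles are chordless. A path is \emph{directed}, and a cycle is \emph{oriented}, if all of its edges point the same way. The mutation $\mu_k$ reverses the edges at $k$. For each path $i\to k\to j$ it also adds the product of the two weights to the signed weight from $i$ to $j$.

Let the vertices of a quiver $Q$ be cyclically ordered. A \emph{wiggle} interchanges two consecutive vertices that are not adjacent in $Q$. A vertex $k$ is \emph{proper} if, going around from $k$, we meet all its out-neighbors before any of its in-neighbors. The \emph{proper mutation} at such a vertex replaces $Q$ by $\mu_k(Q)$ and moves $k$ forward past all of its out-neighbors and none of its in-neighbors. The quiver is \emph{totally proper} if it has a cyclic ordering such that, after any sequence of wiggles and proper mutations, each vertex can be made proper by wiggles.

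Let $B=(b_{ij})$ be the skew-symmetric matrix of $Q$. A \emph{quasi-Cartan companion} of $Q$ is a symmetric matrix $A$ with $a_{ii}=2$ and $|a_{ij}|=|b_{ij}|$ for $i\ne j$. Its mutation at $k$ \cite{BGZ} is the symmetric matrix with diagonal entries $2$ and
\[
a'_{ik}=\operatorname{sgn}(b_{ik})a_{ik},\qquad
a'_{ij}=a_{ij}-\operatorname{sgn}(a_{ik}a_{kj})\max(b_{ik}b_{kj},0)
\]
for distinct $i,j\ne k$. We call $A$ a \emph{symmetric twin}, or just a twin, if every sequence of mutations takes it to a companion of the mutated quiver. All the mutations of a twin are congruent to it.

Our obstructions are the following (Figure~\ref{fig}).
\begin{itemize}
\item A \emph{vortex} is an oriented triangle together with a source or sink adjacent to all three of its vertices.
\item A \emph{kite} is an oriented triangle $i\to k\to j\to i$ with $b_{ik}b_{kj}>b_{ji}$, together with a source or sink adjacent to $i$ and $j$ but not to $k$.
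\item $\Theta$ has the edges $u\to f\to z\to b\to u$, $x\to u$ and $x\to z$, all of weight $1$.
\item $\Pi$ has the edges $x_1\to x_2\to x_3\to x_1$, $y_1\to y_3\to y_2\to y_1$ and $x_i\to y_i$ for $i=1,2,3$, all of weight $1$.
\end{itemize}
The quiver $\Theta$ comes from the once-punctured annulus and $\Pi$ from the pair of pants, with one marked point on each boundary component.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,scale=.9,every node/.style={inner sep=1pt}]
\foreach \n/\s/\t in {p/0/0,q/2/0,r/1/1.7,v/1/.6} \node (\n) at (\s,\t) {$\bullet$};
\foreach \n/\s/\t in {i/3.2/.85,j/5/.85,k/4.1/1.7,u/6.2/.85,z/8.2/.85,f/7.2/1.7,b/7.2/.85,x/7.2/0} \node (\n) at (\s,\t) {$\n$};
\node (o) at (4.1,0) {$\bullet$};
\foreach \n/\s/\t in {1/9.4/1.7,2/10.1/.85,3/9.4/0} \node (x\n) at (\s,\t) {$x_\n$};
\foreach \n/\s/\t in {1/12/1.7,2/11.3/.85,3/12/0} \node (y\n) at (\s,\t) {$y_\n$};
\foreach \s/\t in {p/q,q/r,r/p,v/p,v/q,v/r,i/k,k/j,j/i,o/i,o/j,u/f,f/z,z/b,b/u,x/u,x/z,x1/x2,x2/x3,x3/x1,y1/y3,y3/y2,y2/y1,x1/y1,x2/y2,x3/y3} \draw[->] (\s)--(\t);
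\end{tikzpicture}
\caption{A vortex, a kite, $\Theta$ and $\Pi$}\label{fig}
\end{figure}

\begin{theorem}\label{th:main}
Let $Q$ be a quiver.
\begin{enumerate}
\item[(i)] $Q$ is totally proper if and only if no quiver in its mutation class contains a vortex, a kite, $\Theta$ or $\Pi$.
\item[(ii)] $Q$ has a symmetric twin if and only if no quiver in its mutation class contains a vortex, a kite or $\Theta$.
\end{enumerate}
\end{theorem}

\noindent
It is elementary that these quivers are obstructions. The content of the theorem is that there are no others. Thus total properness is detected by the subquivers with at most six vertices in the mutation class, and the existence of a twin by those with at most five. Both bounds are sharp. The proof uses only that the weights are real numbers not less than $1$. It therefore applies to skew-symmetrizable matrices as well, with the weights $\sqrt{|b_{ij}b_{ji}|}$. Since the mutation class may be infinite, the theorem is not by itself a decision procedure.

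Individual classes of finite mutation type can be tested by computer; see for example \cite[Section~6]{NT}. Theorem~\ref{th:main} allows us to treat all such quivers at once.

\begin{theorem}\label{th:finite}
A connected quiver of finite mutation type with at least three vertices is totally proper if and only if one of the following holds:
\begin{enumerate}
\item[(i)] it is mutation-equivalent to a Dynkin quiver, an acyclic extended Dynkin quiver, or one of $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$;
\item[(ii)] it comes from the sphere with four punctures, the closed torus with one puncture, or an unpunctured torus with one boundary component.
\end{enumerate}
\end{theorem}

A twin records only signs, so it appears to be a much weaker structure than a cyclic ordering. Our last result shows that the difference is confined to surfaces.

\begin{theorem}\label{th:twin}
A connected quiver has a symmetric twin if and only if it is totally proper, or comes from an unpunctured surface, or comes from a closed surface with one puncture. In particular, a connected quiver of infinite mutation type has a symmetric twin if and only if it is totally proper.
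\end{theorem}

\noindent
It follows that $\Pi$ can be omitted from Theorem~\ref{th:main}(i) for connected quivers of infinite mutation type. We do not know whether $\Theta$ can be omitted too.

Section~\ref{sec:pre} translates both properties into the language of gradings, and Section~\ref{sec:proofs} contains the proofs of the three theorems.

\section{Preliminary results}\label{sec:pre}

We begin with some known facts on finite mutation type.

\begin{proposition}[{\cite[Proposition~2.1]{S1}}]\label{prop:fmt}
Let $Q$ be a connected quiver of finite mutation type with at least three vertices. Then every weight is $1$ or $2$. A connected three-vertex subquiver with a double edge is an oriented triangle with weights $2,1,1$ or $2,2,2$. If all weights are $1$, then no vertex is adjacent to exactly three vertices of an oriented cycle not containing it.
\end{proposition}

\noindent
In particular, vortices and kites have infinite mutation type. Indeed, every edge of a vortex lies in a non-oriented triangle. A kite has an edge of weight at least $2$ at $k$ or between $i$ and $j$, and this edge lies in a three-vertex path or a non-oriented triangle.

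We will often \emph{shorten} a path of length at least three whose interior vertices have degree two. If two consecutive edges form a directed path, we mutate at their common vertex and delete it. If there are no such edges, we first create them by mutating at the first interior vertex. A directed path stays directed the same way, and a non-directed path stays non-directed.

Let $R$ be $\ZZ$ or $\ZZ/2\ZZ$. An \emph{$R$-grading} $d$ of $Q$ assigns an element of $R$ to each edge. The \emph{degree} of a walk is the sum of these elements, taken with a minus sign on the edges traversed backwards. Two gradings are \emph{equivalent} if they differ by a coboundary. Cycles generate the first homology of the graph, so this means that they give the same degree to every cycle.

An oriented cycle is \emph{correct} if it has degree $1$ when traversed along its edges. A non-oriented cycle is correct if it has degree $0$. A grading is \emph{admissible} if every cycle is correct, and a quiver is admissible if it has such a grading. Any two admissible gradings are equivalent. For $R=\ZZ/2\ZZ$ these are the admissible companions of \cite{S2}. For $R=\ZZ$ the degrees are the winding numbers of \cite{FN}.

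Suppose that every triangle containing a path $i\to k\to j$ is correct. Then we define a grading $d'=\mu_k(d)$ of $\mu_k(Q)$ by the rule of graded mutation \cite{AO}. For in-neighbors $i$ and out-neighbors $j$ of $k$ in $Q$, put $g=d(i\to k)+d(k\to j)$ and
\begin{equation}\label{eq:mut}
\begin{aligned}
d'(k\to i)&=-d(i\to k), & d'(j\to k)&=1-d(k\to j),\\
d'(i\to j)&=g, & d'(j\to i)&=1-g.
\end{aligned}
\end{equation}
The second line applies to whichever edge is present, and all other values are unchanged. By our hypothesis, an edge between $i$ and $j$ in $Q$ also obeys the second line. The operation respects equivalence, and it commutes with restriction to a subquiver containing $k$. We call $d$ \emph{total} if it can be mutated along every sequence of vertices.

\begin{lemma}\label{lem:total}
A total grading is admissible.
\end{lemma}

\begin{proof}
Restrict the grading to a cycle and shorten the cycle to a triangle. By \eqref{eq:mut}, this changes neither its degree nor whether it is oriented. A triangle contains a directed path of length two, so it is correct.
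\end{proof}

\noindent
For cyclic orderings the corresponding fact is \cite[Corollary~14.10]{FN}.

Next we pass from gradings to orderings. Represent a cyclic ordering by real numbers $t_i$ that are distinct modulo $\ZZ$. The \emph{grading of the ordering} is the $\ZZ$-grading determined by
\begin{equation}\label{eq:angle}
0<\theta(i\to j):=d(i\to j)+t_j-t_i<1.
\end{equation}
Its equivalence class depends only on the ordering, and wiggles do not change it. Conversely, orderings with equivalent gradings are related by wiggles \cite[Section~2]{FN}. To see this, note that for fixed $d$ the solutions of \eqref{eq:angle} form a convex open set, and the ordering changes only by wiggles along a generic segment in it. Finally, $k$ is proper exactly when
\begin{equation}\label{eq:proper}
\theta(i\to k)+\theta(k\to j)<1\quad\text{for all paths } i\to k\to j.
\end{equation}

\begin{lemma}\label{lem:realize}
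Let $d$ be an admissible $\ZZ$-grading and let $k$ be a vertex. Then $d$ is the grading of a cyclic ordering in which $k$ is proper.
\end{lemma}

\begin{proof}
For a closed walk $W$ of positive length, let $\nu(W)$ be the number of its forward steps minus the number of its passages through $k$ along two forward steps. We show by induction on the length that $d(W)<\nu(W)$. This is immediate if $W$ has length two or is a cycle. Otherwise we split $W$ into two shorter closed walks $W_1,W_2$, at a repeated vertex or along a chord. Splitting at a vertex destroys at most one forward passage through $k$. Splitting along a chord adds one forward step and destroys no such passage. Hence
\[
d(W)=d(W_1)+d(W_2)\le\nu(W_1)+\nu(W_2)-2\le\nu(W)-1.
\]

Conditions \eqref{eq:angle} and \eqref{eq:proper} are strict upper bounds on differences of the $t_i$. Such a system is solvable if the bounds have positive sum along every closed chain of inequalities. A closed chain traces a closed walk $W$, and its sum is at least $\nu(W)-d(W)>0$. A generic solution gives the required ordering.
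\end{proof}

\begin{proposition}\label{prop:dictionary}
A quiver is totally proper if and only if it has a total $\ZZ$-grading. It has a twin if and only if it has a total $\ZZ/2\ZZ$-grading.
\end{proposition}

\begin{proof}
Let $k$ be proper in an ordering with grading $d$. By \eqref{eq:proper}, the triangles containing a path $i\to k\to j$ are correct. The proper mutation replaces $t_k$ by $t_k+s-1$, where
\[
\max_j\theta(k\to j)<s<1-\max_i\theta(i\to k)
\]
and an empty maximum is $0$. Substitution in \eqref{eq:angle} shows that the new ordering has grading $\mu_k(d)$. So the grading of a totally proper ordering is total.

Conversely, let $d$ be total. Then $d$ and all its mutations are admissible. By Lemma~\ref{lem:realize}, $d$ is the grading of some ordering. Any ordering obtained from this one by wiggles and proper mutations has an admissible grading. By the same lemma, each of its vertices can be made proper by wiggles.

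For the second statement, identify companions with $\ZZ/2\ZZ$-gradings by putting $d(i\to j)=1$ when $a_{ij}>0$. For a path $i\to k\to j$ we have $a'_{ij}=a_{ij}-a_{ik}a_{kj}$. Thus $|a'_{ij}|=|b'_{ij}|$ exactly when $i,j$ are non-adjacent or the triangle on $i,k,j$ is correct. When this holds for all such paths, the signs of the mutated companion are given by \eqref{eq:mut}; compare \cite[Proposition~3.2]{BGZ}.
\end{proof}

Both properties therefore pass to subquivers. We now determine when mutation preserves admissibility. A \emph{long kite with apex $k$} consists of an oriented triangle $i\to k\to j\to i$ with $b_{ik}b_{kj}>b_{ji}$ and a non-directed path $P$ from $j$ to $i$. We require that $P$ form a cycle with the edge $j\to i$, and that no interior vertex of $P$ be equal or adjacent to $k$. Shortening $P$ turns a long kite into a kite.

\begin{lemma}\label{lem:transport}
Let $d$ be an admissible grading of $Q$, and suppose that $Q'=\mu_k(Q)$ has some admissible grading. Then $\mu_k(d)$ is admissible if and only if $Q$ contains no long kite with apex $k$.
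\end{lemma}

\begin{proof}
Call a cycle of $Q'$ \emph{basic} if it contains $k$, or contains at most one neighbor of $k$, or contains exactly two neighbors of $k$ and these are adjacent. The edges at $k$ express every other cycle as a sum of cycles through $k$. So the basic cycles generate the homology. Since $Q'$ has an admissible grading, $\mu_k(d)$ is admissible exactly when it makes all basic cycles correct.

Let $C'$ be basic. Suppose first that it does not contain both an in-neighbor and an out-neighbor of $k$. Then its vertices form a cycle of the same degree in $Q$, which is oriented if and only if $C'$ is. So $C'$ is correct. A triangle containing a directed path through $k$ is correct by \eqref{eq:mut}.

In the remaining case we have $i\to k\to j$ in $Q$, and $C'$ contains a path $P$ from $j$ to $i$, of length at least two, whose interior avoids $k$ and its neighbors. In each of $Q$ and $Q'$, the path $P$ is closed to a cycle by the edge between $i$ and $j$ if there is one, and by the path through $k$ otherwise. Call these cycles $C$ and $C'$. The closing segment, traversed from $i$ to $j$, has degree $g$ if it points from $i$ to $j$, and degree $g-1$ if it points from $j$ to $i$.

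If the segment points the same way in both quivers, then $C'$ is correct because $C$ is. Otherwise $Q$ has the edge $j\to i$ and $b_{ik}b_{kj}>b_{ji}$, and the degree of $C'$ exceeds that of $C$ by $1$. If $P$ is directed from $j$ to $i$, the two degrees are $0$ for $C$ and $1$ for $C'$. If $P$ is directed from $i$ to $j$, they are $-1$ and $0$. In both cases $C'$ is correct. If $P$ is non-directed, which is the case of a long kite, then $C'$ is non-oriented and has degree $1$.
\end{proof}

It remains to decide when an admissible grading exists. A \emph{configuration} is a graph of one of the following kinds, with no edges other than those described.
\begin{itemize}
\item A \emph{theta}: two vertices joined by three internally disjoint paths of length at least two.
\item A \emph{pyramid}: a vertex joined to the three vertices of a triangle by three paths of length at least two, which meet only in that vertex.
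\item A \emph{prism}: two disjoint triangles joined by three disjoint paths, the \emph{rungs}.
\item A \emph{wheel}: a cycle, the \emph{rim}, and a \emph{center} joined to at least three of its vertices by \emph{spokes}.
\end{itemize}
With these conventions $K_4$ is a wheel, and so is the graph that one would call a pyramid with one path of length one. Truemper's theorem \cite{T,CGK} says the following. Prescribe an element of $\ZZ/2\ZZ$ for each cycle of a graph. Then some labeling of the edges has these sums on the cycles if and only if such a labeling exists on every induced configuration.

A configuration embeds in the oriented sphere so that its cycles are exactly the faces. The only relation among its cycles is that the faces sum to zero. For a quiver $T$ whose graph is a configuration, let $\delta(T)$ be the number of positively oriented faces minus the number of negatively oriented faces. It is defined up to sign, and $T$ has an admissible $R$-grading exactly when $\delta(T)=0$ in $R$.

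\begin{proposition}\label{prop:truemper}
A quiver has an admissible $R$-grading if and only if $\delta(T)=0$ in $R$ for every configuration $T$ in it.
\end{proposition}

\begin{proof}
For $R=\ZZ/2\ZZ$ this is Truemper's theorem, and the necessity is clear in general. Let $R=\ZZ$. Let $L$ be the free abelian group on the cycles, each with a chosen direction, and let $N$ be the kernel of the map from $L$ onto the first homology. The required degrees define a homomorphism $\beta:L\to\ZZ$, and we must show that $\beta(N)=0$.

Suppose that $\beta(N)=m\ZZ$ with $m>0$. Since $L/N$ is free, the restriction of $\beta/m$ to $N$ extends to a homomorphism $\beta':L\to\ZZ$. It vanishes on the relation of every configuration. By Truemper's theorem, $\beta'$ modulo $2$ comes from a labeling of the edges. So $\beta'(N)\subset2\ZZ$, which contradicts $\beta'(N)=\ZZ$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

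\subsection{Proof of Theorem~\ref{th:main}}

We take $R=\ZZ$ for part (i) and $R=\ZZ/2\ZZ$ for part (ii). By Proposition~\ref{prop:dictionary}, the question is whether $Q$ has a total $R$-grading.

If it has one, then all subquivers in its mutation class have total, hence admissible, gradings. A vortex and $\Theta$ have $\delta=\pm1$, and $\Pi$ has $\delta=\pm2$. Kites are excluded by Lemma~\ref{lem:transport}. This proves the necessity.

Conversely, assume that none of the listed quivers occurs. Let $\mathcal K$ consist of all subquivers of the quivers in the mutation class of $Q$, together with their opposites. This set is closed under mutation and passing to subquivers. Its members contain no listed quiver, because the opposite of a listed quiver is mutation-equivalent to one of the same kind. Hence they contain no long kite. By Lemma~\ref{lem:transport}, it is enough to prove that every member of $\mathcal K$ is admissible.

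Suppose not, and let $\mathcal M$ be the set of non-admissible members with the least number of vertices. By Proposition~\ref{prop:truemper}, each $S\in\mathcal M$ is a configuration with $\delta(S)\ne0$ in $R$. It has at least five vertices, since an orientation of $K_4$ with $\delta\ne0$ is a vortex. Call a vertex $k$ a \emph{hub} of $S$ if $S-k$ is a cycle. Hubs occur only in thetas and wheels. Our main tool is the following.

\medskip
(A) \emph{If $S\in\mathcal M$ and $k$ is a source, a sink, or not a hub, then $\mu_k(S)\in\mathcal M$.}
\medskip

Mutation at a source or sink changes neither the graph nor the oriented cycles. So let $k$ be a vertex that is not a hub, and suppose that $\mu_k(S)$ has an admissible grading $d'$. For each cycle $C$ of $S$, the subquiver on $C\cup\{k\}$ is proper, and hence admissible. By Lemma~\ref{lem:transport}, $\mu_k(d')$ is admissible on this subquiver. Thus $\mu_k(d')$ is admissible on $S$, a contradiction. This proves (A).

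We now exclude the configurations one kind at a time.

\medskip
Step 1. \emph{$\mathcal M$ contains no theta.} In a theta with $\delta\ne0$, one path is non-directed and the other two are directed in opposite ways. After shortening the paths and possibly mutating at $x$, we get a member of $\mathcal K$ with the same edges as $\Theta$. Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be the weights along $u\to f\to z\to b\to u$, and let $p$ be the weight of $x\to u$.

If $\beta_1\beta_2>\alpha_1\alpha_2$, then mutation at $f$ gives a kite on $b,u,z,x$. By symmetry, $\alpha_1\alpha_2=\beta_1\beta_2$. Now mutate at $u$ instead. This creates an edge $x\to f$ and an edge $b\to f$ of weight $\beta_2\alpha_1$. The subquiver on $b,f,z,x$ is a kite unless $\beta_1\beta_2\alpha_1\le\alpha_2$, that is, unless $\alpha_1=1$. We may interchange $(u,f)$ with $(z,b)$, and we may reverse all edges and mutate at $x$. These symmetries show that all four weights are $1$.

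Mutating at $u$ and then at $x$ gives the oriented triangle $b\to f\to z\to b$ and the edges $u\to b$ and $u\to z$. It also gives an edge $u\to f$ of weight $p^2-1$ if $p>1$. As there is no vortex, $p=1$. By symmetry $x\to z$ has weight $1$ too. So the quiver is $\Theta$, a contradiction.

\medskip
We draw two consequences, for any $S\in\mathcal M$.

\medskip
(B) \emph{A vertex of degree two is a source or sink, and no two such vertices are adjacent.}
\medskip

By Step 1 such a vertex is not a hub. No configuration has a vertex of degree two in a triangle. If the vertex were neither a source nor a sink, mutation at it would create one, contrary to (A). If two vertices of degree two were adjacent, mutation at one of them would make the other neither a source nor a sink.

A vertex of degree three that is neither a source nor a sink has either exactly one in-neighbor or exactly one out-neighbor. We call this its \emph{lone neighbor}.

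\medskip
(C) \emph{Let $k$ be such a vertex, with lone neighbor $a$, and suppose that neither $k$ nor $a$ is a hub. Then $k$ and $a$ lie on an oriented triangle whose edge opposite to $k$ is deleted by $\mu_k$.}
\medskip

Otherwise the edge between $k$ and $a$ lies in two triangles of $S'=\mu_k(S)\in\mathcal M$. So $S'$ is a wheel with center $a$ or $k$. If the center is $k$, it has three consecutive spokes and the middle one ends at $a$. In either case $S'-a$ is a cycle. But $S-a$ and $S'-a$ have the same underlying graph, so $a$ is a hub of $S$.

\medskip
Step 2. \emph{$\mathcal M$ contains no pyramid and no prism.} In a pyramid, the vertex joined to the triangle has three neighbors of degree two. By (B) we may mutate at one of them, if necessary, so that this vertex is neither a source nor a sink. It lies in no triangle, contrary to (C).

Let $S$ be a prism whose $i$-th rung joins $x_i$ to $y_i$. A triangle always contains a directed path of length two. So by (C) both triangles are oriented, and mutation at any of their vertices deletes the opposite edge. Each weight in a triangle is then the product of the other two, so these weights are all $1$.

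Say $x_1\to x_2\to x_3\to x_1$, and suppose that the $i$-th rung begins with an edge leaving $x_i$. After mutation at $x_i$, the vertex $x_{i+1}$ has degree two and there is an edge $x_{i+1}\to x_i$. By (B), the next rung is the single edge $x_{i+1}\to y_{i+1}$. Going around the triangle, we see that all three rungs are single edges $x_j\to y_j$. Up to reversing all edges, this covers every case.

The three side faces are now non-oriented. Since $\delta\ne0$, we have $y_1\to y_3\to y_2\to y_1$ and $\delta=\pm2$. Thus $R=\ZZ$. Let $r$ be the weight of $x_1\to y_1$. Mutate at $x_1$ and then at $y_3$, and delete $y_3$. What remains is the triangle $x_3\to y_1\to x_1\to x_3$, with weights $r,r,1$, and the path $x_1\leftarrow x_2\to y_2\leftarrow x_3$. This is a long kite unless $r=1$. By symmetry all rungs have weight $1$. So $S=\Pi$, a contradiction.

\medskip
Call a wheel \emph{thin} if it has exactly three spokes and they end at consecutive vertices of the rim.

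\medskip
Step 3. \emph{$\mathcal M$ contains no thin wheel.} Let $h$ be the center and let $u,a,z$ be the ends of the spokes, in this order. By (B), the rim has just one more vertex $p$. We may make $p$ a source or a sink as we please. The two faces containing $p$ are non-oriented. Since $\delta\ne0$, exactly one of the two triangles is oriented. The vertices $h$ and $a$ play symmetric roles, so we may assume that $h\to a\to u\to h$.

Suppose that $z\to h$ and $z\to a$. Make $p$ a source and mutate at $z$. Then $p,h,a,u$ form a vortex. The case $h\to z$, $a\to z$ is the opposite of this one.

The remaining case is $h\to z\to a$. Mutation at $z$ gives the edge $h\to a$ a weight $t>1$. If $p$ is a source before this mutation, then afterwards $p,h,a,u$ form a kite with apex $h$, unless $t\,b_{uh}\le b_{au}$. If $p$ is a sink, they form a kite with apex $a$, unless $t\,b_{au}\le b_{uh}$. These two inequalities cannot both hold.

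\medskip
So every $S\in\mathcal M$ is a wheel that is not thin, and its center $h$ is its only hub. Call a rim vertex a \emph{transit} if its two rim edges form a directed path. By (B) a transit has a spoke, and its lone neighbor $a$ is on the rim. Hence (C) gives the following.

\medskip
(D) \emph{A transit $k$ lies on exactly one oriented triangle, with vertices $k,a,h$. Mutation at $k$ deletes the spoke at $a$ and joins the two rim neighbors of $k$.}
\medskip

Step 4. \emph{Every rim vertex has a spoke.} Suppose that $p$ has none. Let $y$ be a neighbor of $p$, and let $x$ be the other rim neighbor of $y$. By (B), $y$ has a spoke, and after mutating at $p$ if necessary, $y$ is a transit. By (D), $x$ has a spoke. The same holds on the other side of $p$. Since $S$ is not thin, it has $s\ge4$ spokes.

In $\mu_y(S)\in\mathcal M$, the vertex $h$ has degree $s-1$, and $p,y,x$ form a triangle. If $s\ge5$, then $h$ would be the center of a wheel whose rim properly contains a triangle, which is impossible. If $s=4$, then exactly six vertices have degree three and none has larger degree. So $\mu_y(S)$ is a prism, contrary to Step 2.

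\medskip
Step 5. \emph{$\mathcal M$ is empty.} Suppose that $S$ has no transit, so that the rim edges alternate in direction. If no rim vertex is a source or sink of $S$, then all triangles are oriented, with alternating signs, and $\delta=0$. Otherwise we create a transit by mutating at a source or sink. So we may assume that there is a transit $k$.

If the rim has length at least five, then by (D) two vertices of $\mu_k(S)$ have degree at least four. This does not happen in a configuration. Hence the rim has four vertices $v_1,v_2,v_3,v_4$, and one of the following cases occurs.

Case 1. \emph{The rim is $v_1\to v_2\to v_3\leftarrow v_4\leftarrow v_1$.} By (D) there is one oriented triangle at $v_2$ and one at $v_4$. They have opposite signs, so $\delta=0$.

Case 2. \emph{The rim is $v_1\to v_2\to v_3\to v_4\leftarrow v_1$, and $h\to v_2\to v_3\to h$.} The triangles $hv_1v_2$ and $hv_3v_4$ are non-oriented. Since $\delta\ne0$, so is $hv_1v_4$. Thus $v_1\to h$ or $h\to v_4$, and up to reversal we may assume the former. Mutation at the source $v_1$ makes $v_4$ a transit that lies on no oriented triangle, contrary to (D).

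Case 3. \emph{The rim is as in Case 2, and $hv_2v_3$ is non-oriented.} By (D) we have $h\to v_1\to v_2\to h$ and $h\to v_3\to v_4\to h$. Mutate at $v_1$. The result is in $\mathcal M$, so it is neither a theta nor a thin wheel, and it keeps all four spokes. Its rim is $v_2\to v_3\to v_4\to v_1\leftarrow v_2$. Since $h\to v_3$, statement (D) shows that $hv_3v_4$ is oriented. This is Case 2.

Case 4. \emph{The rim is $v_1\to v_2\to v_3\to v_4\to v_1$.} By (D) we may assume that $h\to v_2\to v_3\to h$. Mutation at $v_2$ gives a wheel with center $v_1$, whose rim contains $v_2\leftarrow v_3\to v_4$. Non-oriented rims have already been excluded.

This contradiction proves the theorem. \qed

\subsection{Proof of Theorem~\ref{th:finite}}

We use the following standard facts on surfaces \cite{FST}. Flips of arcs correspond to mutations, and deleting a vertex corresponds to cutting along an arc. The quivers of surfaces are the block-decomposable ones, and they have finite mutation type. Annuli without punctures and discs with at most two punctures give mutation-acyclic quivers, which are totally proper \cite[Theorem~1.1]{N}.

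In an unpunctured surface, each pair of arcs in a triangle gives an arrow and no arrows cancel. There are no oriented cycles of length greater than three. Call a triangle \emph{interior} if it has no side on the boundary, and an \emph{ear} if it has two. Counting in the dual graph, the number of interior triangles minus the number of ears is $-2\chi$.

Consider an unpunctured pair of pants with boundary components $B_1,B_2,B_3$. Choose two interior triangles, each with one vertex on every $B_i$. Their complement consists of three strips $S_{ij}$, where $S_{ij}$ runs between $B_i$ and $B_j$. Suppose that each strip contains a boundary segment, and triangulate it by arcs from $B_i$ to $B_j$. We call this a \emph{prism triangulation}. Its quiver is a prism whose rung edges correspond to the boundary segments. Along the side face surrounding $B_i$, the edges coming from segments of $B_i$ point one way and all other edges point the other way. With one marked point on each boundary component, the quiver is $\Pi$.

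The once-punctured annulus with one marked point on each boundary component has a quiver consisting of two triangles $c\to a_1\Rightarrow a_2\to c$ and $c\to b_1\Rightarrow b_2\to c$, where $\Rightarrow$ is a double edge. Mutation at $c,a_2,b_1$, in this order, turns it into $\Theta$. The class of $\Pi$ also contains a quiver with two double edges, obtained by enclosing two boundary components in annuli.

By Theorem~\ref{th:main} and Proposition~\ref{prop:fmt}, a quiver of finite mutation type is totally proper exactly when its class contains neither $\Theta$ nor $\Pi$. By \cite[Theorem~6.1]{FeST}, a connected one with at least three vertices comes from a surface or is of type $E_n$, $E_n^{(1)}$, $E_n^{(1,1)}$ $(n=6,7,8)$, $X_6$ or $X_7$.

The quivers $X_6$ and $X_7$ contain the above pair of triangles. In the classes of type $E$, a double edge has three neighbors, and removing its two ends leaves three components of type $A$ \cite[Theorem~1.4 and the proof of Lemma~3.3]{S1}. So no quiver in these classes has two double edges, and they are totally proper.

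Write $(g,b,p)$ for a surface of genus $g$ with $b$ boundary components and $p$ punctures. Cutting along a single arc gives the following types:
\[
\begin{array}{ll}
(g-1,b+1,p)\ \text{ if } g,b\ge1, & (g,b-1,p)\ \text{ if } b\ge2,\\
(g,b,p-1)\ \text{ if } b,p\ge1, & (g,b+1,p-2)\ \text{ if } p\ge2,\\
(g-1,b+2,p-1)\ \text{ if } g,p\ge1. &
\end{array}
\]
We can also cut off ears until each boundary component has one marked point. The surfaces covered by the theorem are $(0,1,p)$ with $p\le2$, $(0,2,0)$, $(1,1,0)$, $(1,0,1)$ and $(0,0,4)$. For any other surface the cuts above give the following.
\begin{itemize}
\item[(a)] If it is $(g,b,0)$ with $g+b\ge3$, or $(g,0,1)$ with $g\ge2$, it can be cut to $(0,3,0)$. So its class contains $\Pi$.
\item[(b)] Otherwise it can be cut to $(0,2,1)$. So its class contains $\Theta$.
\end{itemize}

It remains to check the last three surfaces on our list. The quiver of $(1,0,1)$ has three vertices. The matrix of $(0,0,4)$ has rank two \cite[Theorem~14.3]{FST}, whereas $\Theta$ and $\Pi$ each contain a $4$-cycle with nonzero Pfaffian.

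A connected subquiver for $(1,1,0)$ comes from a disc, an annulus or another surface of type $(1,1,0)$. It is not $\Theta$, which contains an oriented $4$-cycle. If it were $\Pi$, the surface would be of type $(1,1,0)$ and the triangulation would have no ear. Its two interior triangles would give the triangles of $\Pi$, and its other three triangles would give the rungs. This determines the gluing, and the result is a pair of pants, a contradiction. \qed

\medskip
The bounds five and six stated after Theorem~\ref{th:main} are sharp. Indeed, the proper subquivers in the classes of $\Theta$ and $\Pi$ have finite mutation type and contain neither $\Theta$ nor $\Pi$, so they are totally proper.

\subsection{Proof of Theorem~\ref{th:twin}}

A totally proper quiver has a twin by Theorem~\ref{th:main}. The quivers of unpunctured surfaces contain no vortex, kite or $\Theta$. The same holds for once-punctured closed surfaces: their quivers have $6g-3\ne5$ vertices, and their proper subquivers come from unpunctured surfaces. This proves the ``if'' part.

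Call a connected quiver \emph{special} if it has a twin but is not totally proper. Its class contains $\Pi$ and does not contain $\Theta$. By the previous proof, a special quiver of finite mutation type comes from a surface as in (a). So we must show that special quivers have finite mutation type. We need two lemmas.

\begin{lemma}\label{lem:double}
Let $A$ be a twin of $Q$. Let $a\Rightarrow a'$ be a double edge such that every three-vertex subquiver containing it has finite mutation type. Then $A$ is positive semidefinite if and only if its restriction to $Q-a'$ is.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:fmt}, any other neighbor $v$ of $a$ or $a'$ forms an oriented triangle with them, and its two edges have equal weights. This triangle is correct, so the product of the three corresponding entries of $A$ is positive. Hence the rows $a$ and $a'$ of $A$ agree up to a common sign.
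\end{proof}

If a twin is positive semidefinite, then all weights in the class are at most $2$, so the class is finite. Conversely, a twin of a special quiver of finite mutation type is positive semidefinite. Indeed, twins are unique up to simultaneous sign changes of rows and columns, by Lemma~\ref{lem:total}. An unpunctured surface has a positive semidefinite twin by \cite[Theorem~5.5]{FLST}. For a once-punctured closed surface, choose a triangulation with a double edge and apply Lemma~\ref{lem:double}.

\begin{lemma}\label{lem:attach}
Suppose that $Q$ has a twin and consists of $\Pi$ and one more vertex $v$. Then $Q$ has finite mutation type.
\end{lemma}

\begin{proof}
We first show that $Q$ has no path $y_1\to v\to x_1$ with both weights at least $2$. Suppose that it has one, and put $Q'=\mu_v(Q)$.

For each cycle $C$ of $\Pi$, the subquiver of $Q$ on $C\cup\{v\}$ has a twin and at most five vertices. So it is totally proper. If $Q'$ had an admissible $\ZZ$-grading $d'$, then by Lemma~\ref{lem:transport} the grading $\mu_v(d')$ would make every cycle of $\Pi$ correct. This is impossible. Hence $Q'$ contains a configuration $T$ with $\delta(T)\ne0$.

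The mutation changes each signed weight at $x_1$ or $y_1$ within $\Pi$ by $0$ or by at least $2$. So it deletes none of these edges, and both vertices have degree at least four in $Q'$. Therefore $T\ne Q'$. As $T$ is special, it has six vertices and is mutation-equivalent to $\Pi$. The edge $y_1\to x_1$ of $Q'$ has weight at least $3$, so $T$ omits one of its ends. By symmetry we may assume that it omits $y_1$.

Now $T$ contains $x_3\to x_1\to v$, and the second edge has weight at least $2$. By Proposition~\ref{prop:fmt}, it also contains $v\to x_3$. Then $Q$ contains $x_3\to v\to x_1$, so the edge $x_3\to x_1$ has weight at least $3$ in $T$. This contradicts Proposition~\ref{prop:fmt}. The same argument applies to the other rungs.

Next we use shear coordinates \cite[Section~12]{FT}. They give a bijection from integral laminations on the surface to integer vectors indexed by the arcs, and under flips they change as an additional row of the matrix does under mutation. So the edges at $v$ describe a lamination on the pair of pants. The closed curves in this surface are the three curves parallel to the boundary components. Their coordinates are those of the paths $y_i\to v\to x_i$ with weights $1$; call these curves $\gamma_i$.

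Any non-closed curve of the lamination crosses some $\gamma_i$, because each boundary component has only one marked point. Apply the $N$-th power of the Dehn twist along $\gamma_i$, which is realized by a sequence of mutations preserving $\Pi$. The coordinates become $cN$ times those of $\gamma_i$ plus a bounded vector, where $c\ge1$. For large $N$ this gives a path of the kind excluded above.

So the lamination is $\sum n_i\gamma_i$, and again each $n_i\le1$. The $n_i$ are not all $1$, since $v,x_1,x_2,x_3$ would form a vortex. Thus $v$ completes at most two rungs to oriented triangles and has no other edges. Hence each component of $Q$ is block-decomposable or a single vertex.
\end{proof}

Now suppose that $Q$ is a special quiver of infinite mutation type, with the least possible number $n$ of vertices. We may replace it by any quiver in its class.

\medskip
Step 1. \emph{Every proper special subquiver in the class of $Q$ comes from a pair of pants.} By minimality such a subquiver comes from a surface as in (a). If this is not $(0,3,0)$, it can be cut to a surface $\Sigma$ of type $(1,2,0)$ or $(0,4,0)$. One more cut turns $\Sigma$ into a pair of pants. In the first case, let $B_1,B_2$ be the boundary components containing the two copies of this cut. In the second case, let them be any two boundary components.

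Cut off ears from this pair of pants until each boundary component has one marked point. Triangulate the result so that $B_1$ is enclosed in an annulus crossed by two arcs $a,a'$ from $B_1$ to $B_2$. They form a double edge inside a subquiver mutation-equivalent to $\Pi$. By Lemma~\ref{lem:attach}, applied to each other vertex of $Q$ in turn, this edge satisfies the hypothesis of Lemma~\ref{lem:double}.

In the first case, $a'$ is a non-separating arc of $\Sigma$ with both ends on one boundary component. In the second case it joins two different components. So cutting $\Sigma$ along $a'$ gives a pair of pants, and $Q-a'$ is not totally proper. It is connected, because every other neighbor of $a'$ is a neighbor of $a$. By minimality its twin is positive semidefinite. By Lemma~\ref{lem:double} so is the twin of $Q$, a contradiction.

\medskip
Step 2. \emph{A normal form for $Q$.} Assume that $Q$ contains $\Pi$. By Lemma~\ref{lem:attach}, $n\ge8$. Choose $v\notin\Pi$ such that $Q-v$ is connected. By Step 1, $Q-v$ comes from a pair of pants. It has at least seven vertices, so some boundary component has at least two marked points.

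After mutations, we may assume that an arc $m$ cuts off an ear and that the remaining pair of pants $P$ has a prism triangulation. Put $M=Q-v-m$. Then $m$ is attached to $M$ \emph{along a boundary segment} $\tau$ of $P$. By this we mean that it completes the corresponding rung edge to an oriented triangle with weights $1$, and has no other neighbors in $M$.

Suppose that $v$ has a neighbor in $M$. Then $Q-m$ comes from a pair of pants too. Cutting along $v$ leaves the connected quiver $M$, which is not totally proper. So $v$ cuts off an ear. The triangulation that remains has no ear, because no vertex of $M$ has degree one or has two adjacent vertices as its only neighbors. Its two interior triangles therefore give the triangles of $M$, and its other triangles give the rung edges. Hence $v$ is also attached to $M$ along a boundary segment $\sigma$ of $P$.

These descriptions persist under flips in $P$. Number the boundary components of $P$ so that $\tau\subset B_1$ and, if $\sigma$ exists, $\sigma\subset B_1\cup B_2$. Choose a prism triangulation with $B_3$ in $S_{23}$, with $B_2$ in $S_{12}$, and with $\tau$ in $S_{13}$. If $\sigma$ exists and differs from $\tau$, we also require it to be in $S_{12}$.

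Let $F$ be the side face surrounding $B_3$, and let $s\to t$ be its edge corresponding to $\tau$. The rest of $F$ is a non-directed path from $t$ to $s$, because it contains both an edge from $B_3$ and an edge from an interior triangle. The vertex $v$ has no neighbor on $F$ unless $\sigma=\tau$.

\medskip
Step 3. \emph{The contradiction.} Let $r\ge0$ be the weight between $m$ and $v$. If $r>0$ we may assume that $m\to v$, by reversing all edges. Mutation at $m$ replaces the edge $s\to t$ of $F$ by the path $s\to m\to t$, giving a cycle $F'$. It also adds $r$ to the weight of $t\to v$, and gives $v\to m$ the weight $r$.

Suppose that $\sigma=\tau$. Then in $\mu_m(Q)$ the subquiver on $F'\cup\{v\}$ is a theta if $r=0$ and a wheel with three spokes if $r>0$. In both cases exactly one face is oriented. So $\delta=\pm1$, which is impossible for a quiver with a twin.

Hence $\sigma\ne\tau$ or $\sigma$ does not exist. If $r\ge2$, then in $\mu_m(Q)$ the subquiver on $F'\cup\{v\}$ is a long kite with apex $v$, which is again impossible. If $r\le1$, then $Q$ is obtained from $M$ by completing one or two distinct rung edges to triangles and adding at most one edge between the new vertices. So $Q$ is block-decomposable and has finite mutation type. This last contradiction proves the theorem. \qed

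\begin{thebibliography}{FLST}
\bibitem[AO]{AO} C.~Amiot and S.~Oppermann, \emph{Cluster equivalence and graded derived equivalence}, Doc. Math. 19 (2014), 1155--1206.
\bibitem[BGZ]{BGZ} M.~Barot, C.~Geiss and A.~Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. 73 (2006), 545--564.
\bibitem[CGK]{CGK} M.~Conforti, B.~Gerards and A.~Kapoor, \emph{A theorem of Truemper}, Combinatorica 20 (2000), 15--26.
\bibitem[FLST]{FLST} A.~Felikson, J.~W.~Lawson, M.~Shapiro and P.~Tumarkin, \emph{Cluster algebras from surfaces and extended affine Weyl groups}, arXiv:2008.00480.
\bibitem[FeST]{FeST} A.~Felikson, M.~Shapiro and P.~Tumarkin, \emph{Skew-symmetric cluster algebras of finite mutation type}, J. Eur. Math. Soc. 14 (2012), 1135--1180.
\bibitem[FN]{FN} S.~Fomin and S.~Neville, \emph{Cyclically ordered quivers}, arXiv:2406.03604.
\bibitem[FST]{FST} S.~Fomin, M.~Shapiro and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.
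\bibitem[FT]{FT} S.~Fomin and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018), no.~1223.
\bibitem[N]{N} S.~Neville, \emph{Mutation-acyclic quivers are totally proper}, arXiv:2409.17832.
\bibitem[NT]{NT} S.~Neville and H.~Thomas, \emph{A skew-symmetrizable extension of the theory of cyclically ordered quivers}, arXiv:2612.37821.
\bibitem[S1]{S1} A.~Seven, \emph{Quivers of finite mutation type and skew-symmetric matrices}, Linear Algebra Appl. 433 (2010), 1154--1169.
\bibitem[S2]{S2} A.~Seven, \emph{Cluster algebras and semipositive symmetrizable matrices}, Trans. Amer. Math. Soc. 363 (2011), 2733--2762.
\bibitem[S3]{S3} A.~Seven, \emph{Cluster algebras and symmetric matrices}, Proc. Amer. Math. Soc. 143 (2015), 469--478.
\bibitem[ST]{ST} D.~Speyer and H.~Thomas, \emph{Acyclic cluster algebras revisited}, in: Algebras, Quivers and Representations, Abel Symp. 8, Springer, 2013, 275--298.
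\bibitem[T]{T} K.~Truemper, \emph{Alpha-balanced graphs and matrices and GF(3)-representability of matroids}, J. Combin. Theory Ser. B 32 (1982), 112--139.
\end{thebibliography}

\end{document}
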